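\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\diam{\operatorname{diam}}
\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\BMO{\operatorname{BMO}}
\def\N{\mathcal{N}}
\def\S{\mathcal{S}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\pom{\partial\Omega}
\def\w{\omega}
\def\one{\mathbf{1}}

\begin{document}

\title[$A_\infty$ criteria for degenerate elliptic measure]
{A short proof of the $A_\infty$ criteria for degenerate elliptic measure}
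\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\div(A\nabla)$ be a real, possibly non-symmetric, degenerate elliptic operator in a domain whose boundary has mixed dimension and carries a doubling measure $\mu$. Cao and Yabuta proved that five properties are equivalent: $\w_L\in A_\infty(\mu)$, solvability of the Dirichlet problem in some $L^p(\mu)$, Carleson measure estimates for bounded solutions, $\S<\N$ estimates in every $L^q(\mu)$, and solvability in $\BMO(\mu)$. We give a short proof of this theorem under the same hypotheses. The three square function bounds follow from one integration by parts and the dyadic Carleson lemma. Their converses follow from the parallelogram law, applied to one solution for each stopping cube. We use no good-$\lambda$ inequalities, good $\varepsilon$-covers, or sawtooth domains.
\end{abstract}

\maketitle

\section{Introduction}

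\subsection{Background}
Let $L=-\div(A\nabla)$ be an elliptic operator in a domain $\Omega\subset\R^{n+1}$. The solution of
\[
Lu=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\pom,
\]
is the integral of $f$ against the elliptic measure $\w_L$. Since Dahlberg's theorem \cite{D}, a basic question has been whether $\w_L$ is an $A_\infty$ weight. In Lipschitz domains this property has several equivalent forms. Its equivalence with $L^p$ solvability for some $p<\infty$ is classical \cite{K}. Dahlberg, Jerison, and Kenig \cite{DJK} showed that it gives control of the square function by the non-tangential maximal function. Dindo\v{s}, Kenig, and Pipher \cite{DKP} identified it with $\BMO$ solvability. Kenig, Kirchheim, Pipher, and Toro \cite{KKiPT} derived it from Carleson measure estimates for bounded solutions.

These results were carried to rougher domains and to degenerate operators in \cite{Z, CHMT, MZ, CDMT, FP}. Cao and Yabuta \cite{CY} obtained the whole list in the framework of David, Feneuil, and Mayboroda \cite{DFM}, which allows boundaries of mixed dimension. Two steps account for most of the length of their proof. One is a good-$\lambda$ inequality, which calls for sawtooth domains, changes of aperture, and the removal of an a priori finiteness assumption. The other is the construction, through the good $\varepsilon$-covers of \cite{KKoPT, KKiPT}, of a bounded solution whose square function is large at every point of a given set of small elliptic measure. We show that neither step is needed.

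\subsection{Main result}
Let $\Omega\subset\R^{n+1}$, $n\ge1$, be open, and put $\delta(X)=\dist(X,\pom)$. The hypotheses of \cite{DFM} concern $\Omega$, a Borel measure $m$ on $\Omega$, and a Borel measure $\mu$ on $\pom$. For a ball $B$ we abbreviate $m(B\cap\Omega)$ to $m(B)$.

\begin{enumerate}[label=(H\arabic*), itemsep=.1cm]
\item For $x\in\pom$ and $0<r<\diam(\Omega)$, some $X\in B(x,r)$ has $B(X,c_1r)\subset\Omega$.
\item Points $X,Y\in\Omega$ with $\delta(X),\delta(Y)>r$ and $|X-Y|\le 7r/c_1$ are the ends of a chain of $c_2$ points $Z_i$ with $|Z_{i+1}-Z_i|<\delta(Z_i)/2$.
\item $\supp\mu=\pom$, and $0<\mu(B(x,2r))\le c_3\,\mu(B(x,r))<\infty$ for $x\in\pom$, $r>0$.
\item $dm=w\,dX$ with $w\in L^1_{\rm loc}(\Omega)$ positive a.e., and $m(B(X,2r))\le c_4\,m(B(X,r))$ for $X\in\overline\Omega$, $r>0$.
\item The ratio $\rho(x,r):=m(B(x,r))/(r\mu(B(x,r)))$ obeys $\rho(x,r)\le c_5(r/s)^{1-1/c_5}\rho(x,s)$ for $x\in\pom$, $0<s<r$.
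\item If $U\Subset\Omega$, $u_j\in\mathscr C^\infty(\overline U)$, $u_j\to0$ in $L^1(U,m)$, and $\nabla u_j\to v$ in $L^2(U,m)$, then $v=0$. Moreover, if $2B\subset\Omega$, $u\in\mathscr C^\infty(\overline B)$, and $u_B=\fint_Bu\,dm$, then
\[
\fint_B|u-u_B|\,dm\le c_6\,r(B)\Big(\fint_B|\nabla u|^2\,dm\Big)^{1/2}.
\]
\end{enumerate}
The matrix $A$ is real, need not be symmetric, and satisfies
\begin{equation}\label{eq:elli}
A(X)\xi\cdot\xi\ge\Lambda^{-1}w(X)|\xi|^2,\qquad |A(X)\xi\cdot\zeta|\le\Lambda w(X)|\xi||\zeta|
\end{equation}
for a.e.\ $X\in\Omega$ and all $\xi,\zeta\in\R^{n+1}$. The following is \cite[Theorem 1.3]{CY}. Its terms are explained in Definitions \ref{def:Ainfty} and \ref{def:several}.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H6)} and \eqref{eq:elli}. The following properties of $L=-\div(A\nabla)$ are equivalent.
\begin{enumerate}[label={\rm(\alph*)}, itemsep=.1cm]
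\item $\w_L\in A_\infty(\mu)$.
\item The Dirichlet problem is solvable in $L^p(\mu)$ for some $p\in(1,\infty)$.
\item Bounded solutions satisfy Carleson measure estimates.
\item Solutions satisfy $\S<\N$ estimates in $L^q(\mu)$ for all $q\in(0,\infty)$.
\item The Dirichlet problem is solvable in $\BMO(\mu)$.
\end{enumerate}
\end{theorem}

The proof has two main points. First, integration by parts shows that the energy of a solution $u$, restricted to the dyadic cubes that meet $\{\N u<\lambda\}$, satisfies a Carleson condition with respect to $\w_L$, with constant $C\lambda^2$. Under (a), Carleson's lemma replaces $\w_L$ by $\mu$. Summing over $\lambda=2^j$ gives a local $\S<\N$ estimate for every $q$, and this yields (c), (d), and (e).

Second, the stopping cubes $Q$ for the ratio $\mu(Q)/\w_L(Q)$ have pairwise disjoint subsets carrying half of their elliptic measure. The solution with data on one such subset is of size one above $Q$ and vanishes on part of a sibling of $Q$, so its energy is at least $c\mu(Q)$. By the parallelogram law, these energies add up to the average energy of a family of solutions bounded by $1$. So the stopping cubes pack with respect to $\mu$, which gives (a).

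Section \ref{sec:prelim} states everything that we quote: the basic elliptic theory of \cite{DFM}, dyadic cubes, the maximal theorems, and the John--Nirenberg inequality. Section \ref{sec:aux} proves the auxiliary lemmas, and Section \ref{sec:main} proves Theorem \ref{thm:main}. We do not treat its qualitative analogue \cite[Theorem 1.4]{CY}.

Several ideas below are borrowed. Averaging over signs to obtain a packing condition from Carleson measure estimates is due to Garnett, Mourgoglou, and Tolsa \cite{GMT}; see also \cite{AGMT, G}. Cao, Hidalgo-Palencia, and Martell \cite{CHM} reach $A_\infty$ along that route in 1-sided chord-arc domains, through a corona decomposition. Section \ref{sec:converse} is a reduced form of their route, in which the sibling cube supplies the oscillation and no Ahlfors regularity or corona decomposition is needed. Its last step is the argument of Coifman and Fefferman \cite{CF}. Integration by parts against the Green function is standard \cite{DJK, CHMT, CY}, and in using a cutoff built from distance functions instead of sawtooth domains we follow Feneuil and Poggi \cite{FP}. That Carleson estimates on subregions imply $\S<\N$ was shown in \cite{HMM} by a good-$\lambda$ argument. We use instead a splitting by level sets, as in the atomic decomposition of \cite{CMS}. The description of $A_\infty$ by the square root of the weight goes back to \cite{SW}. The proof of $\rm(a)\Longleftrightarrow(b)$ is the classical one.

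\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{itemize}[leftmargin=.7cm, itemsep=.1cm]
\item Points of $\pom$ are written $x,y,z$, and points of $\Omega$ are written $X,Y,Z$. We let $\widehat y$ be a point of $\pom$ nearest to $Y$, and set $\rho(Y)=\rho(\widehat y,\delta(Y))$.
\item We put $D=\diam(\pom)\in[0,\infty]$ and $\Delta(x,r)=B(x,r)\cap\pom$. If $\Delta=\Delta(x,r)$ and $r<D$, then $X_\Delta$ is a point given by (H1). We may assume $c_1\le1/2$.
\item Implicit constants may depend on $n$, $\Lambda$, $c_1,\dots,c_6$, on the apertures and exponents in use, and on the constants in whichever of (a)--(e) is being assumed.
\item $Mf(x)=\sup_{r>0}\fint_{\Delta(x,r)}|f|\,d\mu$, $f_\Delta=\fint_\Delta f\,d\mu$, and $\|f\|_{\BMO}=\sup_\Delta\inf_c\fint_\Delta|f-c|\,d\mu$. Since $\mu$ is doubling, $M$ is of weak type $(1,1)$ and bounded on $L^p(\mu)$ for $p>1$, and the John--Nirenberg inequality $\fint_\Delta|f-f_\Delta|^p\,d\mu\lesssim\|f\|_{\BMO}^p$ holds for $p<\infty$; see \cite{CW}.
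\end{itemize}

\subsection{Dyadic grids and Whitney regions}
By \cite[Theorem 2.2]{HK}, there are Borel partitions $\D_k$ of $\pom$, $k\in\Z$, such that $\D_{k+1}$ refines $\D_k$ and each $Q\in\D_k$ contains a point $x_Q$ with
\[
\Delta(x_Q,\ell(Q)/3)\subset Q\subset\Delta_Q:=\Delta(x_Q,2\ell(Q)),\qquad \ell(Q):=16^{-k}.
\]
A cube is such a set together with its generation $k$; as a set, it may coincide with its parent. Let $\D$ be the family of all cubes, and let $\D_R$ consist of $R$ and its descendants. If $\sigma$ is a finite measure on $R$ that is positive on cubes, the dyadic maximal operator $M_R^\sigma f=\sup_{Q\in\D_R}\one_Q\fint_Q|f|\,d\sigma$ has norm at most $p'$ on $L^p(\sigma)$, $1<p<\infty$ (Doob's inequality).

When $10\ell(Q)\le D$ we write $X_Q=X_{\Delta_Q}$. We call $X\in\Omega$ a \emph{pole for} $Q$ if
\[
10\,\ell(Q)\le\min\{\dist(X,Q),D\}.
\]
A pole for $Q$ is a pole for all its descendants.

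Given $\alpha>0$, put $K=65+\alpha$, $\beta=300K^2$, and
\begin{align*}
W_Q&=\{Y\in\Omega:\ \ell(Q)/16<\delta(Y)\le\ell(Q),\ \dist(Y,Q)<(1+\alpha)\delta(Y)\},\\
W_Q^*&=\textstyle\bigcup_{Y\in W_Q}B(Y,\delta(Y)/2).
\end{align*}
The sets $W_Q$ have bounded overlap, and each $Y\in\Omega$ lies in $W_Q$ for some $Q\ni\widehat y$. For $x\in Q$, $Y\in W_Q$, and $Z\in W_Q^*$ we have
\begin{equation}\label{eq:W}
|Y-x|<K\delta(Y),\qquad |Z-x|<2K\ell(Q),\qquad \ell(Q)/32<\delta(Z)<3\ell(Q)/2.
\end{equation}
Finally, set
\[
m_Q=m(B(x_Q,\ell(Q))),\qquad e_Q(u)=\frac{\ell(Q)^2}{m_Q}\iint_{W_Q}|\nabla u|^2\,dm.
\]

\subsection{Elliptic measure and Green function}
A \emph{solution} in an open set $U\subset\Omega$ is a function $u$ in the local weighted Sobolev space $W_r(U)$ of \cite{DFM} such that $\iint A\nabla u\cdot\nabla\varphi\,dX=0$ for all $\varphi\in\mathscr C_c^\infty(U)$. By density, any $\varphi\in W_r(U)$ with compact support may be used. Unless stated otherwise, $U=\Omega$. We write $L^\top=-\div(A^\top\nabla)$. The next two lemmas are taken from \cite[Proposition 2.18 and Sections 11--15]{DFM}.

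\begin{lemma}\label{lem:PDE}
{\rm(i)} If $4B\subset\Omega$ and $u$ is a solution for $L$ or $L^\top$ in $2B$, then $u$ is continuous and satisfies the Caccioppoli and Moser estimates
\[
\iint_B|\nabla u|^2\,dm\lesssim r(B)^{-2}\iint_{2B}u^2\,dm,\qquad \sup_B|u|\lesssim\fint_{2B}|u|\,dm.
\]
If $u\ge0$, it satisfies Harnack's inequality $\sup_Bu\lesssim\inf_Bu$.

{\rm(ii)} Any $Y,Z\in\Omega$ are joined by a Harnack chain $Y=Z_0,\dots,Z_N=Z$ with $|Z_{i+1}-Z_i|\le\delta(Z_i)/10$, where $N$ is bounded in terms of $|Y-Z|/\min\{\delta(Y),\delta(Z)\}$.
\end{lemma}

\begin{lemma}\label{lem:wG}
There are Borel probability measures $\w^X=\w_L^X$ on $\pom$ such that $u_f(X):=\int f\,d\w^X$ solves the Dirichlet problem for every $f\in\mathscr C_c(\pom)$. There is a Green function $G\ge0$ such that $G(X,\cdot)$ is a solution for $L^\top$ in $\Omega\setminus\{X\}$. For some $\theta>0$ and all $\Delta=\Delta(x,r)$ with $r<D$:
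\begin{enumerate}[label={\rm(\roman*)}, itemsep=.1cm]
\item $\w^X(\pom\setminus\Delta)\lesssim(|X-x|/r)^\theta$ for all $X\in\Omega$;
\item $\w^X(\Delta)\simeq r^{-2}m(B(x,r))\,G(X,X_\Delta)$ if $|X-x|\ge2r$;
\item $\w^X(2\Delta)\lesssim\w^X(\Delta)$ if $|X-x|\ge4r$;
\item $\w^X(E)\simeq\w^X(\Delta)\,\w^{X_\Delta}(E)$ for Borel $E\subset\Delta$, if $|X-x|\ge2r$.
\end{enumerate}
\end{lemma}

Part (i) is the boundary H\"older estimate for $1-u_\varphi$, where $\varphi$ is Lipschitz and $\one_{\frac12\Delta}\le\varphi\le\one_\Delta$. By (i) and Harnack chains, $\w^X(\Delta)$ is always positive, and $\w^X(\Delta)\simeq1$ if $|X-x|<4r$ and $\delta(X)\gtrsim r$. Hence (iii) also holds whenever $r\lesssim\delta(X)$. Since $\Delta(x,r)=\pom$ for $r>D$, parts (i) and (iii) extend to all $r>0$.

If $X$ is a pole for $Q$, then (iii) shows that $\w^X(Q)\lesssim\w^X(Q')$ for each child $Q'$ of $Q$, and (iii) and (iv) give
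\begin{equation}\label{eq:pole}
\w^X(E)\simeq\w^X(Q)\,\w^{X_Q}(E),\qquad E\subset Q.
\end{equation}
Covering $W_Q$ by boundedly many balls $B(Y,\delta(Y)/4)$, $Y\in W_Q$, we get from Caccioppoli's inequality that every solution $v$ for $L$ or $L^\top$ in $W_Q^*$ satisfies
\begin{equation}\label{eq:Cacc}
e_Q(v)\lesssim\sup_{W_Q^*}|v|^2,\qquad\text{and hence}\qquad \iint_{W_Q}|\nabla v|\,dm\lesssim\frac{m_Q}{\ell(Q)}\sup_{W_Q^*}|v|.
\end{equation}

\begin{definition}\label{def:Ainfty}
We write $\w_L\in A_\infty(\mu)$ if there are $s>1$ and $C$ with the following property. For each surface ball $\Delta_0$ of radius less than $D$, $\w^{X_{\Delta_0}}\ll\mu$ on $\Delta_0$, and its density $k$ satisfies $(\fint_\Delta k^s\,d\mu)^{1/s}\le C\fint_\Delta k\,d\mu$ for all surface balls $\Delta\subset\Delta_0$.
\end{definition}

Let $\Gamma^\alpha(x)=\{Y\in\Omega:|Y-x|<(1+\alpha)\delta(Y)\}$ and $\Gamma_r^\alpha(x)=\Gamma^\alpha(x)\cap B(x,r)$. Let $\N^\alpha u(x)$ and $\N_r^\alpha u(x)$ be the suprema of $|u|$ over these two sets, and put
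\[
\S^\alpha u(x)^2=\iint_{\Gamma^\alpha(x)}\frac{|\nabla u(Y)|^2\delta(Y)^2}{m(B(x,\delta(Y)))}\,dm(Y),
\qquad
\E(u,B)=\iint_{B\cap\Omega}|\nabla u|^2\,\frac{\delta}{\rho}\,dm.
\]
Note that $\delta(Y)/\rho(Y)=\delta(Y)^2\mu(\Delta(\widehat y,\delta(Y)))/m(B(\widehat y,\delta(Y)))$.

\begin{definition}\label{def:several}
Properties (b)--(e) of Theorem \ref{thm:main} mean the following. In (c) and (e), $B=B(x,r)$ and $\Delta=\Delta(x,r)$ range over all $x\in\pom$ and $0<r<\infty$.
\begin{enumerate}[itemsep=.1cm]
\item[(b)] $\|\N^\alpha u_f\|_{L^p(\mu)}\le C\|f\|_{L^p(\mu)}$ for all continuous $f\in L^p(\mu)$.
\item[(c)] $\E(u,B)\le C\|u\|_{L^\infty(\Omega)}^2\,\mu(\Delta)$ for all bounded solutions $u$.
\item[(d)] $\|\S^\alpha u\|_{L^q(\mu)}\le C_q\|\N^\alpha u\|_{L^q(\mu)}$ for all solutions $u$.
\item[(e)] $\E(u_f,B)\le C\|f\|_{\BMO}^2\,\mu(\Delta)$ for all continuous $f\in\BMO(\mu)$.
\end{enumerate}
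\end{definition}

The aperture is immaterial: we prove (b) and (d) for every $\alpha>0$, and the converses use only one $\alpha$.

The dyadic versions of $\S$ and $\N$ that we use are
\[
\S_Ru=\Big(\sum_{Q\in\D_R}e_Q(u)\one_Q\Big)^{1/2},\qquad \N_Ru=\N^\beta_{\beta\ell(R)}u.
\]
Since $\Gamma^\alpha(x)\subset\bigcup_{Q\ni x}W_Q$, the doubling of $m$ and $\mu$ gives
\begin{equation}\label{eq:discrete}
\S^\alpha u(x)^2\lesssim\sum_{Q\ni x}e_Q(u),\qquad \iint_{W_Q}|\nabla u|^2\,\frac\delta\rho\,dm\simeq e_Q(u)\,\mu(Q).
\end{equation}

\section{Auxiliary results}\label{sec:aux}

\subsection{Two dyadic lemmas}
The first is Carleson's lemma and the second is the Calder\'on--Zygmund stopping time. In both, $\sigma$ is a finite Borel measure on a cube $R$.

\begin{lemma}\label{lem:Car}
Let $a_Q\ge0$ satisfy $\sum_{Q\in\D_P}a_Q\le C_0\,\sigma(P)$ for all $P\in\D_R$. Then for Borel $h\ge0$,
\[
\sum_{Q\in\D_R}a_Q\inf_Qh\le C_0\int_Rh\,d\sigma.
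\]
\end{lemma}

\begin{proof}
Grouping the cubes with $\inf_Qh>t$ under the maximal ones, we see that their coefficients add up to at most $C_0\,\sigma(\{h>t\})$. Integrate in $t$.
\end{proof}

\begin{lemma}\label{lem:stop}
Suppose that $0<\sigma(Q)\le\frac H2\sigma(Q')$ whenever $Q'$ is a child of $Q\in\D_R$. Let $\nu$ be a finite Borel measure on $R$ with $a:=\nu(R)/\sigma(R)>0$. For $j\ge1$, let $\F_j$ be the family of maximal $Q\in\D_R$ with $\nu(Q)>H^ja\,\sigma(Q)$, and let $U_j$ be their union. Then $U_{j+1}\subset U_j$, and
\begin{enumerate}[label={\rm(\roman*)}, itemsep=.1cm]
\item each $Q\in\F_j$ is a proper subset of its parent, and $\sigma(Q\setminus U_{j+1})\ge\sigma(Q)/2$;
\item $\nu(E)\le H^ja\,\sigma(E)$ for Borel $E\subset R\setminus U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $H\ge2$, we have $R\notin\F_j$, and each cube of $\F_{j+1}$ belongs to $\D_Q$ for some $Q\in\F_j$. The parent of $Q\in\F_j$ fails the stopping inequality. It therefore differs from $Q$ as a set, and $\nu(Q)\le\frac12H^{j+1}a\,\sigma(Q)$. Hence $\sigma(Q\cap U_{j+1})\le\nu(Q)/(H^{j+1}a)\le\sigma(Q)/2$.

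For (ii), let $V\supset E$ be open. The maximal cubes of $\D_R$ that lie in $V$ and meet $E$ cover $E$, and they all fail the stopping inequality. So $\nu(E)\le H^ja\,\sigma(V\cap R)$, and (ii) follows by outer regularity.
\end{proof}

\subsection{Estimates for elliptic measure}
We first restate (a) in terms of cubes.

\begin{lemma}\label{lem:RH}
Property {\rm(a)} is equivalent to the validity, for some $p\in(1,\infty)$ and all Borel $f\ge0$, of either one of the estimates
\begin{align}
\int_Qf\,d\w^{X_Q}&\lesssim\Big(\fint_Qf^p\,d\mu\Big)^{1/p}\quad\text{whenever }10\ell(Q)\le D,\label{eq:RH0}\\
\fint_Qf\,d\w^X&\lesssim\Big(\fint_Qf^p\,d\mu\Big)^{1/p}\quad\text{whenever $X$ is a pole for $Q$}.\label{eq:RH}
\end{align}
\end{lemma}

\begin{proof}
Property (a) with $\Delta=\Delta_0=\Delta_Q$ and H\"older's inequality give \eqref{eq:RH0}. This gives \eqref{eq:RH} by \eqref{eq:pole}. By duality, \eqref{eq:RH} says exactly that $d\w^X=k\,d\mu$ on $Q$ with
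\begin{equation}\label{eq:RHk}
\Big(\fint_Qk^{p'}\,d\mu\Big)^{1/p'}\lesssim\fint_Qk\,d\mu.
\end{equation}
Assume this, and let $\Delta=\Delta(x,r)\subset\Delta_0=\Delta(x_0,r_0)$, $r_0<D$, and $X=X_{\Delta_0}$. Replacing $r$ by $\min\{r,2r_0\}$ does not change $\Delta$, so we may assume $c_1r/2\le\delta(X)<D$. Cover $\Delta$ by boundedly many cubes that meet it and have $r\simeq\ell(Q)\le c_1r/20$. They lie in $2\Delta$, have $\mu(Q)\simeq\mu(\Delta)$, and have $X$ as a pole. Thus $(\fint_\Delta k^{p'}d\mu)^{1/p'}\lesssim\w^X(2\Delta)/\mu(\Delta)\lesssim\fint_\Delta k\,d\mu$, which is (a).
\end{proof}

\begin{lemma}\label{lem:kernel}
Assume $D>0$ and \eqref{eq:RH}. If $\alpha>0$, $Y\in\Gamma^\alpha(x)$, and $s=(4+\alpha)\delta(Y)$, then
\[
\int_{\pom}|f|\,d\w^Y\lesssim\sum_{j\ge0}2^{-j\theta}\Big(\fint_{\Delta(x,2^js)}|f|^p\,d\mu\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Put $r_j=2^j\delta(Y)$. The sets $\{z\in\pom:r_j\le|z-Y|<2r_j\}$, $j\ge0$, partition $\pom$. Cover the $j$-th one by boundedly many cubes $Q$ that meet it, with $\ell(Q)$ comparable to and at most $\min\{r_j,D\}/20$. Then $\dist(Y,Q)\ge4r_j/5$, so $Y$ is a pole for $Q$. For $j\ge1$ the cube $Q$ misses $\Delta(\widehat y,r_j/4)$, so Lemma \ref{lem:wG}(i) gives $\w^Y(Q)\lesssim2^{-j\theta}$; for $j=0$ this bound is trivial. Also $Q\subset\Delta(x,2^js)$ and $\mu(Q)\simeq\mu(\Delta(x,2^js))$. Apply \eqref{eq:RH} to each $Q$ and sum.
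\end{proof}

The next lemma holds without (a). The decay is expressed through $\mu$, and not as a power of $r/t$, because $\pom$ may have large gaps or isolated points.

\begin{lemma}\label{lem:decay}
There is $\kappa\in(0,1]$ such that for all $\Delta=\Delta(x_0,r)$ and $Y\in\Omega$,
\[
\w^Y(\Delta)\lesssim\Big(\frac{\mu(\Delta)}{\mu(\Delta(x_0,t))}\Big)^\kappa,\qquad t:=r+|Y-x_0|.
\]
\end{lemma}

\begin{proof}
Write $\w_j=\w^Y(2^j\Delta)$ and $\mu_j=\mu(2^j\Delta)$. Let $J$ be the largest integer with $2^{J+5}r\le|Y-x_0|$. If $J<1$ there is nothing to prove. We claim that for small $\kappa$,
\[
\w_{j-1}/\w_{j+2}\le(\mu_j/\mu_{j+1})^{3\kappa},\qquad 1\le j\le J.
\]
This is trivial if $2^{j+1}\Delta=2^j\Delta$. Otherwise take $z\in2^{j+1}\Delta\setminus2^j\Delta$. The ball $\Delta(z,2^{j-1}r)$ lies in $2^{j+2}\Delta\setminus2^{j-1}\Delta$, and its $\w^Y$-measure is at least $c\,\w_{j+2}$ by Lemma \ref{lem:wG}(iii). So the left side is at most $1-c$, while the right side is at least $c_3^{-3\kappa}$. This proves the claim. Multiplying over $j$, we obtain
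\[
\w_0^3\le\frac{\w_0\,\w_1\,\w_2}{\w_J\,\w_{J+1}\,\w_{J+2}}\le\Big(\frac{\mu_1}{\mu_{J+1}}\Big)^{3\kappa},
\]
and the lemma follows from (H3).
\end{proof}

\subsection{Energy estimates}
In this subsection $u$ is any solution, $e_Q=e_Q(u)$, and (a) is not assumed. We begin with the main upper bound.

\begin{lemma}\label{lem:energy}
Let $R\in\D$ and $X\in\Omega$ satisfy $10\beta\ell(R)\le\min\{\delta(X),D\}$. If $F\subset R$ and $\N_Ru\le\lambda$ on $F$, then
\[
\sum_{Q\in\D_R:\ Q\cap F\ne\varnothing}e_Q\,\w^X(Q)\lesssim\lambda^2\w^X(R).
\]
\end{lemma}

\begin{proof}
We may assume $F\neq\varnothing$. Write $\w=\w^X$, $g=G(X,\cdot)$, and $\ell=\ell(R)$. For $\varepsilon>0$ set
\[
d(Y)=\dist(Y,F)+\varepsilon,\qquad
\Psi(Y)=\phi\Big(\frac{d(Y)}{K\delta(Y)}\Big)\,\phi\Big(\frac{|Y-x_R|}{K\ell}\Big),
\]
where $\phi(t)=\min\{1,(3-t)_+\}$. Then $\Psi$ is Lipschitz and has compact support in $\Omega$. By \eqref{eq:W}, $\Psi=1$ on $W_Q$ if $Q\in\D_R$ meets $F$ and $\ell(Q)\ge\varepsilon$.

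Let $\mathcal Q$ be the finite family of all $Q\in\D$ such that $W_Q$ meets $\supp\Psi$. Let $Q\in\mathcal Q$ and $Y\in W_Q\cap\supp\Psi$. Since $\delta(Y)\le|Y-x_R|\le3K\ell$, we have $\ell(Q)<48K\ell$ and $Q\subset\Delta(x_R,\beta\ell)$. There is also $x\in F$ with $|Y-x|<3K\delta(Y)$. By \eqref{eq:W}, every $Z\in W_Q^*$ then satisfies $|Z-x|<6K\ell(Q)<\beta\min\{\delta(Z),\ell\}$. That is, $Z\in\Gamma^\beta_{\beta\ell}(x)$. Hence
\begin{equation}\label{eq:ug}
|u|\le\lambda\quad\text{and}\quad g\simeq\frac{\ell(Q)^2\,\w(Q)}{m_Q}\qquad\text{on }W_Q^*,\quad Q\in\mathcal Q.
\end{equation}
The second estimate follows from doubling and Lemma \ref{lem:wG}(ii) for the ball $\Delta(\widehat z,2\delta(Z))$, which applies because $10\delta(Z)<\min\{\delta(X),D\}$. In particular $X\notin W_Q^*$.

Test $Lu=0$ with $ug\Psi$, test $L^\top g=0$ with $u^2\Psi/2$, and subtract. This gives
\[
\iint(A\nabla u\cdot\nabla u)\,g\Psi\,dY=\frac12\iint u^2\,A\nabla\Psi\cdot\nabla g\,dY-\iint ug\,A\nabla u\cdot\nabla\Psi\,dY.
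\]
We estimate both sides with \eqref{eq:elli} and \eqref{eq:ug}, using \eqref{eq:Cacc} for $g$ and $u$ on the right:
\begin{equation}\label{eq:parts}
\sum_{\substack{Q\in\D_R:\ Q\cap F\ne\varnothing\\ \ell(Q)\ge\varepsilon}}e_Q\,\w(Q)
\lesssim\lambda^2\sum_{Q\in\mathcal Q}t_Q\,\w(Q),\qquad t_Q:=\ell(Q)\|\nabla\Psi\|_{L^\infty(W_Q)}.
\end{equation}

Now $|\nabla\Psi|\lesssim\delta^{-1}\one_T+\ell^{-1}$, where $T=\{2K\delta\le d\le3K\delta\}$. If $y\in Q$ and $Y\in W_Q\cap T$, then $|d(y)-d(Y)|<K\delta(Y)$, so $K\delta(Y)\le d(y)\le4K\delta(Y)$ and $\ell(Q)\simeq d(y)$. Thus a point $y$ lies in only boundedly many cubes $Q$ for which $W_Q$ meets $T$. Therefore
\[
\sum_{y\in Q\in\mathcal Q}t_Q\lesssim1+\sum_{Q\ni y,\ \ell(Q)<48K\ell}\frac{\ell(Q)}{\ell}\lesssim1.
\]
Integrating in $y$, we bound the right side of \eqref{eq:parts} by $C\lambda^2\w(\Delta(x_R,\beta\ell))\lesssim\lambda^2\w(R)$. Let $\varepsilon\to0$.
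\end{proof}

When $\pom$ is bounded, Lemma \ref{lem:energy} does not reach the large cubes. They are handled by the maximum principle.

\begin{lemma}\label{lem:large}
Let $D<\infty$ and $c>0$. For $x\in R\in\D$,
\[
\sum_{x\in Q\in\D_R:\ \ell(Q)\ge cD}e_Q\lesssim_c\N_Ru(x)^2.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\N_Ru(x)$. By \eqref{eq:W} and \eqref{eq:Cacc} each term is $\lesssim\lambda^2$, so we need only consider cubes with $\ell(Q)>16^3D$ and $W_Q\neq\varnothing$. If there is one, then $\Omega$ meets the connected set $\{|Z-x|>D\}$, and so contains it. Moreover $|u|\le\lambda$ on $\{2D<|Z-x|\le16\ell(R)\}$, which is a subset of $\Gamma^\beta_{\beta\ell(R)}(x)$.

For $2D<16^j\le16\ell(R)$, let $a_j$ be the maximum of $u$ on the sphere $|Z-x|=16^j$. The maximum principle, a consequence of Harnack's inequality, gives $a_j\le\max\{a_i,a_k\}$ for $i<j<k$. So the sequence $(a_j)$ never decreases after an increase, and its total variation is at most $4\lambda$.

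If $\ell(Q)=16^j$, the solution $v=\max\{a_{j-2},a_{j+1}\}-u$ is nonnegative for $16^{j-2}<|Z-x|<16^{j+1}$. By Harnack's inequality, $v\lesssim|a_{j-2}-a_j|+|a_{j+1}-a_j|$ on the shell $16^j/32\le|Z-x|\le2\cdot16^j$, which contains $W_Q^*$. Hence $e_Q=e_Q(v)\lesssim\lambda(|a_{j-2}-a_j|+|a_{j+1}-a_j|)$ by \eqref{eq:Cacc}. Sum in $j$.
\end{proof}

We also need a lower bound.

\begin{lemma}\label{lem:osc}
Let $b\ge1$, and let $Y,Z\in B(x,br)\cap\Omega$ satisfy $\delta(Y),\delta(Z)\ge r/b$. Then
\[
|u(Y)-u(Z)|^2\,\mu(\Delta(x,r))\le C_b\,\E(u,B(x,C_br)).
\]
\end{lemma}

\begin{proof}
Take a Harnack chain $(Z_i)$ of bounded length from $Y$ to $Z$. The balls $B_i=B(Z_i,\delta(Z_i)/4)$ have radii comparable to $r$ and lie in $B(x,C_br)$. On $B_i$ we have $\delta/\rho\simeq r^2\mu(\Delta(x,r))/m(B_i)$. By Moser's estimate and the Poincar\'e inequality in (H6), which extends to $u$ by density,
\[
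|u(Z_{i+1})-u(Z_i)|^2\le4\sup_{\frac12B_i}|u-u_{B_i}|^2\lesssim r^2\fint_{B_i}|\nabla u|^2\,dm\simeq\frac{\E(u,B_i)}{\mu(\Delta(x,r))}.
\]
Sum along the chain.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Consider the following weak form of (c):
\begin{enumerate}
\item[(c$'$)] $\E(u_f,B(x,r))\le C\mu(\Delta(x,r))$ for all $x\in\pom$, $r>0$, and $f\in\mathscr C_c(\pom)$ with $|f|\le\one_{\Delta(x,r)}$.
\end{enumerate}
We show that (a) is equivalent to (b), that (a) implies (c), (d), and (e), that each of these implies (c$'$), and that (c$'$) implies (a).

If $\pom$ is a single point, then every $u_f$ is constant and (a), (b), (e) are trivial. The proofs of (c) and (d) below remain valid in that case, since every cube is then covered by Lemma \ref{lem:large}. Elsewhere we may therefore assume $D>0$.

\subsection{Proof of \texorpdfstring{$\rm(a)\Longleftrightarrow(b)$}{(a) iff (b)}}
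Assume (a), and take $p$ as in \eqref{eq:RH}. Lemma \ref{lem:kernel} gives $\N^\alpha u_f\lesssim(M|f|^p)^{1/p}$, so (b) holds with any exponent larger than $p$.

The same lemma shows that a continuous $f$ in such a Lebesgue space, or in $\BMO(\mu)$, is integrable for every $\w^X$. By Harnack's inequality, $u_f$ is then a locally uniform limit of solutions with data in $\mathscr C_c(\pom)$. It is thus a solution, by Caccioppoli's inequality.

Conversely, assume (b). Let $10\ell(Q)\le D$ and $Y=X_Q$. Then $Y\in\Gamma^\alpha(z)$ for all $z$ in $\Delta(\widehat y,\alpha\delta(Y))$, a set of measure comparable to $\mu(Q)$. For $f\in\mathscr C_c(\pom)$ we get
\[
\Big|\int f\,d\w^{X_Q}\Big|\lesssim\mu(Q)^{-1/p}\|\N^\alpha u_f\|_{L^p(\mu)}\lesssim\mu(Q)^{-1/p}\|f\|_{L^p(\mu)}.
\]
By duality, $d\w^{X_Q}=k\,d\mu$ with $\|k\|_{L^{p'}(\mu)}\lesssim\mu(Q)^{-1/p}$. This gives \eqref{eq:RH0}, and hence (a). \qed

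\subsection{Proof of \texorpdfstring{$\rm(a)\Longrightarrow(d)$}{(a) implies (d)}}
We prove that every solution $u$ satisfies the local estimate
\begin{equation}\label{eq:local}
\int_R(\S_Ru)^q\,d\mu\lesssim\int_R(\N_Ru)^q\,d\mu,\qquad R\in\D,\quad0<q<\infty.
\end{equation}
Call $Q$ \emph{small} if $10\beta\ell(Q)<c_1D$. By Lemma \ref{lem:large}, the cubes that are not small contribute at most $C(\N_Ru)^2$ to $(\S_Ru)^2$. The maximal small cubes $P\in\D_R$ are disjoint and have $\N_Pu\le\N_Ru$. So we may assume that $R$ is small, and also that the right side of \eqref{eq:local} is finite. By (H1) there is $X$ with $\delta(X)\ge10\beta\ell(R)$. It is a pole for $R$. Write $\w=\w^X$, $k=d\w/d\mu$ on $R$, $e_Q=e_Q(u)$, and
\[
b_Q=\inf_Q\N_Ru<\infty,\qquad Q\in\D_R.
\]

\smallskip\noindent\emph{Step 1: a Carleson condition for $\mu$.}
Let $\lambda>0$. Lemma \ref{lem:energy}, applied to $P\in\D_R$ and $F=P\cap\{\N_Ru<\lambda\}$, gives
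\begin{equation}\label{eq:wCar}
\sum_{Q\in\D_P:\ b_Q<\lambda}e_Q\,\w(Q)\lesssim\lambda^2\w(P),\qquad P\in\D_R.
\end{equation}
By H\"older's inequality between the exponents $\frac12<1<p'$, the estimate \eqref{eq:RHk} implies $\fint_Qk\,d\mu\lesssim(\fint_Qk^{1/2}\,d\mu)^2$. Put $v=k^{-1/2}\one_{\{k>0\}}$, so that $k^{1/2}\,d\mu=v\,d\w$. The last inequality then reads
\[
\mu(Q)\lesssim\w(Q)\Big(\fint_Qv\,d\w\Big)^2\le\w(Q)\inf_Q(M_P^\w v)^2,\qquad Q\in\D_P.
\]
Now \eqref{eq:wCar}, Lemma \ref{lem:Car}, and Doob's inequality yield
\begin{equation}\label{eq:muCar}
\sum_{Q\in\D_P:\ b_Q<\lambda}e_Q\,\mu(Q)\lesssim\lambda^2\int_P(M_P^\w v)^2\,d\w\lesssim\lambda^2\int_Pv^2\,d\w\le\lambda^2\mu(P).
\end{equation}

\smallskip\noindent\emph{Step 2: summing over the levels.}
For $j\in\Z$ let
\[
O_j=\{x\in R:\N_Ru(x)\ge2^j\},\qquad T_j=\sum_{Q\in\D_R:\ 2^j\le b_Q<2^{j+1}}e_Q\one_Q.
\]
By \eqref{eq:muCar}, $e_Q=0$ when $b_Q=0$, so $(\S_Ru)^2=\sum_jT_j$. Every cube occurring in $T_j$ lies in $O_j$. For such a cube and $h\ge0$ we have $\fint_Qh\,d\mu\le\inf_Q(\one_{O_j}M_R^\mu h)$. So \eqref{eq:muCar} with $\lambda=2^{j+1}$ and Lemma \ref{lem:Car} give
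\begin{equation}\label{eq:Tj}
\int_RT_j\,h\,d\mu\lesssim4^j\int_{O_j}M_R^\mu h\,d\mu.
\end{equation}
If $q\le2$, we take $h=1$ and use H\"older's inequality on $O_j$:
\[
\int_R(\S_Ru)^q\,d\mu\le\sum_j\int_{O_j}T_j^{q/2}\,d\mu\lesssim\sum_j2^{jq}\mu(O_j)\lesssim\int_R(\N_Ru)^q\,d\mu.
\]
If $q>2$, we take $h\ge0$ of norm one in $L^{(q/2)'}(R,\mu)$ and sum \eqref{eq:Tj} over $j$:
\[
\int_R(\S_Ru)^2\,h\,d\mu\lesssim\int_R(\N_Ru)^2\,M_R^\mu h\,d\mu\lesssim\|\N_Ru\|_{L^q(R,\mu)}^2.
\]
This proves \eqref{eq:local}.

\smallskip\noindent\emph{Step 3: the global estimate.}
Sum \eqref{eq:local} over the cubes $R$ of one generation, and let $\ell(R)\to\infty$. By \eqref{eq:discrete} and monotone convergence, $\|\S^\alpha u\|_{L^q(\mu)}\lesssim\|\N^\beta u\|_{L^q(\mu)}$. If $Y\in\Gamma^\beta(x)$ and $|u(Y)|>\lambda$, then $\N^\alpha u>\lambda$ on $\Delta(\widehat y,\alpha\delta(Y))$, so $M\one_{\{\N^\alpha u>\lambda\}}(x)\gtrsim1$. The weak type $(1,1)$ of $M$ gives $\mu(\{\N^\beta u>\lambda\})\lesssim\mu(\{\N^\alpha u>\lambda\})$, and (d) follows. \qed

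\subsection{Proof of \texorpdfstring{$\rm(a)\Longrightarrow(c)$ and $\rm(a)\Longrightarrow(e)$}{(a) implies (c) and (e)}}
Let $B=B(x_0,r)$ and $\Delta=\Delta(x_0,r)$, with any $r>0$. The cubes $R$ with $r\le\ell(R)<16r$ that meet $2\Delta$ are disjoint and lie in $66\Delta$. The sets $W_Q$ with $Q\in\D_R$ for these $R$ cover $B\cap\Omega$. By \eqref{eq:discrete} and \eqref{eq:local} with $q=2$, every solution $u$ and every constant $c$ satisfy
\begin{equation}\label{eq:EN}
\E(u,B)=\E(u-c,B)\lesssim\int_{66\Delta}\big(\N^\beta_{16\beta r}(u-c)\big)^2\,d\mu.
\end{equation}
The choice $c=0$ gives (c).

For (e), let $x\in66\Delta$, $Y\in\Gamma^\beta_{16\beta r}(x)$, and $s=(4+\beta)\delta(Y)$. Then $\Delta(x,s)\subset\Delta^*:=C\Delta$ for a fixed $C$. Lemma \ref{lem:kernel} with aperture $\beta$ and the John--Nirenberg inequality give
\[
|u_f(Y)-f_{\Delta(x,s)}|\le\int|f-f_{\Delta(x,s)}|\,d\w^Y\lesssim\sum_{j\ge0}2^{-j\theta}(1+j)\|f\|_{\BMO}\lesssim\|f\|_{\BMO}.
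\]
With $c=f_{\Delta^*}$, it follows that on $66\Delta$,
\[
\N^\beta_{16\beta r}(u_f-c)\lesssim\|f\|_{\BMO}+M\big((f-c)\one_{\Delta^*}\big).
\]
Insert this in \eqref{eq:EN}. The $L^2$ bound for $M$ and the John--Nirenberg inequality give (e). \qed

\subsection{Proof that each of (c), (d), (e) implies \texorpdfstring{(c$'$)}{(c')}}
Let $B=B(x_0,r)$, $\Delta=\Delta(x_0,r)$, and let $f\in\mathscr C_c(\pom)$ satisfy $|f|\le\one_\Delta$. Since $|u_f|\le1$ and $\|f\|_{\BMO}\le1$, both (c) and (e) contain (c$'$).

Assume (d). If $Y\in\Gamma^\alpha(x)$ and $t=r+|Y-x_0|$, then $|x-x_0|\le(2+\alpha)|Y-x_0|$. So $\Delta$ lies in $\Delta(x,(2+\alpha)t)$, a ball of measure comparable to $\mu(\Delta(x_0,t))$. Since $|u_f(Y)|\le\w^Y(\Delta)$, Lemma \ref{lem:decay} shows that $\N^\alpha u_f\lesssim(M\one_\Delta)^\kappa$. With $q=2/\kappa\ge2$, we obtain
\[
\|\S^\alpha u_f\|_{L^q(\mu)}^q\lesssim\int(M\one_\Delta)^2\,d\mu\lesssim\mu(\Delta).
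\]
Each $Y\in B\cap\Omega$ belongs to $\Gamma^\alpha(x)$ for all $x\in\Delta(\widehat y,\alpha\delta(Y))\subset(2+\alpha)\Delta$. Fubini's theorem and H\"older's inequality now give
\[
\E(u_f,B)\lesssim\int_{(2+\alpha)\Delta}(\S^\alpha u_f)^2\,d\mu\lesssim\mu(\Delta),
\]
which is (c$'$). \qed

\subsection{Proof of \texorpdfstring{$\rm(c')\Longrightarrow(a)$}{(c') implies (a)}}\label{sec:converse}
Let $X$ be a pole for a cube $R$, and write $\w=\w^X$. Both $\w$ and $\mu$ satisfy the hypothesis on $\sigma$ in Lemma \ref{lem:stop}, with a uniform constant $H$. We apply that lemma twice, exchanging the roles of the two measures.

\smallskip\noindent\emph{Step 1: $\sigma=\w$ and $\nu=\mu$.}
We claim that
\begin{equation}\label{eq:pack}
\sum_{j\ge1}\mu(U_j)=\sum_{j\ge1}\sum_{Q\in\F_j}\mu(Q)\lesssim\mu(R).
\end{equation}
By Lemma \ref{lem:stop}(i), no cube lies in two of the families $\F_j$, and the pairwise disjoint sets $E_Q=Q\setminus U_{j+1}$, $Q\in\F_j$, $j\ge1$, satisfy $\w(E_Q)\ge\w(Q)/2$. Fix a finite family $\F\subset\bigcup_j\F_j$. For $Q\in\F$, choose a compact set $F_Q\subset E_Q$ with $\w(F_Q)\ge\w(Q)/4$, and let
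\[
f_Q=\big(1-\dist(\cdot,F_Q)/\varepsilon\big)_+,\qquad u_Q=u_{f_Q}.
\]
Here $\varepsilon>0$ is so small that the $f_Q$ have disjoint supports and $\varepsilon<\ell(Q)/6$ for all $Q\in\F$.

By \eqref{eq:pole}, $u_Q(X_Q)\ge\w^{X_Q}(F_Q)\ge c$ for a uniform $c>0$. On the other hand, $Q$ is a proper subset of its parent, so it has a sibling $Q'$. The ball $\Delta(x_{Q'},\ell(Q)/3)$ misses $Q$, and hence $f_Q=0$ on $\Delta(x_{Q'},\ell(Q)/6)$. By Lemma \ref{lem:wG}(i), we have $u_Q\le c/2$ at the point $X_{\Delta(x_{Q'},\tau\ell(Q))}$ if $\tau>0$ is a small uniform constant. Lemma \ref{lem:osc}, applied to these two points, yields
\[
\mu(Q)\lesssim\E(u_Q,B),\qquad B:=B(x_R,C\ell(R)),
\]
where $C\ge3$ is a uniform constant.

For any signs $s_Q=\pm1$, we have $|\sum_{Q\in\F}s_Qf_Q|\le\one_{B\cap\pom}$. Let $\mathbb E$ denote the average over all choices of signs. Since $\E(\cdot,B)$ is a quadratic form, (c$'$) gives
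\[
\sum_{Q\in\F}\mu(Q)\lesssim\sum_{Q\in\F}\E(u_Q,B)=\mathbb E\,\E\Big(\sum_{Q\in\F}s_Qu_Q,\,B\Big)\lesssim\mu(B\cap\pom)\lesssim\mu(R).
\]
This proves \eqref{eq:pack}.

As the sets $U_j$ decrease, $\mu(U_J)\le\mu(R)/4$ for a uniform $J$. If $E\subset R$ is Borel and $\mu(E)\ge\mu(R)/2$, then Lemma \ref{lem:stop}(ii) gives
\[
\frac{\mu(R)}4\le\mu(E\setminus U_J)\le H^J\frac{\mu(R)}{\w(R)}\,\w(E).
\]
Thus, with $\gamma=H^{-J}/4$, for every cube $R$ that has $X$ as a pole and every Borel set $E\subset R$,
\begin{equation}\label{eq:half}
\mu(E)\ge\mu(R)/2\quad\Longrightarrow\quad\w(E)\ge\gamma\,\w(R).
\end{equation}

\smallskip\noindent\emph{Step 2: $\sigma=\mu$ and $\nu=\w$.}
Let $\F_j$ and $U_j$ now refer to this choice, so that $a=\w(R)/\mu(R)$, and put $U_0=R$. By Lemma \ref{lem:stop}(i), we may apply \eqref{eq:half} to each $Q\in\F_j$ and its subset $Q\setminus U_{j+1}$. This gives $\w(U_{j+1})\le(1-\gamma)\w(U_j)$ for $j\ge1$. In particular $\w(\bigcap_jU_j)=0$. By Lemma \ref{lem:stop}(ii), $\w\ll\mu$ on $R$, and its density satisfies $k\le H^ja$ a.e.\ on $R\setminus U_j$. Choose $\eta>0$ with $H^\eta(1-\gamma)<1$. Then
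\[
\int_Rk^{1+\eta}\,d\mu=\sum_{j\ge0}\int_{U_j\setminus U_{j+1}}k^\eta\,d\w\le\sum_{j\ge0}(H^{j+1}a)^\eta\,\w(U_j)\lesssim a^\eta\,\w(R)=a^{1+\eta}\mu(R).
\]
This is \eqref{eq:RHk} with $p'=1+\eta$, for an arbitrary cube and an arbitrary pole for it. By Lemma \ref{lem:RH}, (a) holds. The proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
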